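\documentclass[11pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{main-theorem*}{Main Theorem}

\newcommand{\diff}{\text{\normalfont d}}
\newcommand{\ddc}{\text{\normalfont dd}^c}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Dinh-Sibony products in the B\l ocki-Cegrell class]{\bf Convolution with variable radius and Dinh-Sibony products in the B\l ocki-Cegrell class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huynh, Kaufmann and Vu proved that, for $(1,1)$-currents with potentials in the B\l ocki-Cegrell class, the Dinh-Sibony product exists and agrees with the Monge-Amp\`ere product. We give a short proof of this theorem. It rests on one pointwise inequality for convolutions with variable radius, and it uses neither Lelong numbers nor an induction on the number of currents.
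\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a domain in $\C^n$, let $u_1,\ldots,u_m$ be plurisubharmonic (p.s.h.) functions on $\Omega$, and write $\ddc=\frac{i}{\pi}\partial\bar\partial$. This note compares two ways of multiplying the currents $\ddc u_j$.

The first is to approximate each $u_j$ from above by smooth p.s.h.\ functions and to take the limit of the resulting products. Bedford and Taylor \cite{BT} showed that this works for bounded functions. The class $\mathcal D(\Omega)$ of all $u$ for which $(\ddc u)^n$ can be defined in this way was described by Cegrell \cite{Ceg} and B\l ocki \cite{Blo}, and is called the \textit{B\l ocki-Cegrell class}.

The second, due to Dinh and Sibony \cite{DS}, makes no use of potentials. One dilates the current $\ddc u_1\otimes\cdots\otimes\ddc u_m$ in the directions normal to the diagonal of $\Omega^m$. If the dilates converge to the pullback of a current on the diagonal, that current is the \textbf{Dinh-Sibony product} $\ddc u_1\curlywedge\cdots\curlywedge\ddc u_m$. Precise definitions are in Section \ref{sec:prelim}.

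Our purpose is to give a simpler proof of the following theorem of Huynh, Kaufmann and Vu \cite{HKV}.

\begin{main-theorem*}
Let $1\le m\le n$ and $u_1,\ldots,u_m\in\mathcal D(\Omega)$. Then the currents $\ddc u_1,\ldots,\ddc u_m$ have a Dinh-Sibony product, and
$$\ddc u_1\curlywedge\cdots\curlywedge\ddc u_m=\ddc u_1\wedge\cdots\wedge\ddc u_m .$$
In particular, the $n$-fold Dinh-Sibony product of $\ddc u$ with itself equals $(\ddc u)^n$ for all $u\in\mathcal D(\Omega)$.
\end{main-theorem*}

The right-hand side is the limit along decreasing smooth approximations. Its existence is part of the statement and is proved in Proposition \ref{prop:mixed}.

The two products were compared earlier in \cite{DS} for continuous potentials, and in \cite{KV} under an integrability condition. For criteria of a different kind, valid in any bidegree, see \cite{Ahn,Ngu}. The only previous proof of the Main Theorem known to us is the one in \cite{HKV}, whose method is taken further in \cite{Vu}. It is an induction on $m$. One shows that the Lelong numbers of each potential vanish almost everywhere for the partial products of the other currents. One then bounds the normal components of the dilates by integrals of these Lelong numbers, using the induction hypothesis and a semicontinuity lemma.

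\vskip5pt

Here is our argument. Let $\widehat u(x,t)$ be the convolution of $u$ with a radial kernel at scale $e^t$. Against suitable test forms, each factor $\ddc u_j$ of the dilated current becomes $\ddc_x\widehat u_j$ if it is tested along the diagonal, and $\partial_t\widehat u_j$ if it is tested in the normal directions. We must show that terms containing some $\partial_t\widehat u_j$ tend to zero. For every $\kappa>0$, the functions $\widehat u(x,t+\kappa\|x\|^2)$ also decrease to $u$ as $t\to-\infty$, and
\begin{equation}\label{eq:intro}
\ddc_x\big[\widehat u(x,t+\kappa\|x\|^2)\big]\ \ge\ \kappa\,\partial_t\widehat u(x,t)\,\ddc\|x\|^2 .
\end{equation}
So each unwanted term is at most $1/\kappa$ times a product of decreasing approximations. The limit of that product does not depend on $\kappa$, and we let $\kappa\to\infty$. This gives at once the compactness of the dilates and the vanishing of their normal components.

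Several ingredients are borrowed. Split radial test forms come from \cite{KV,HKV}. A large multiple of $\|x\|^2$ is also used in \cite[Lemma 3.2]{HKV}, with a different regularization, to show that Lelong numbers vanish. Treating $t$ as the real part of a complex variable is Kiselman's idea \cite{Kis}, and \eqref{eq:intro} is an elementary relative of Demailly's Hessian estimates for regularizations \cite{Dem94}. The new step is to apply \eqref{eq:intro} directly to the dilated currents, at the scale of the dilation.

No result of \cite{HKV}, \cite{KV} or \cite{DS} is assumed. Besides textbook facts, we quote only that $\mathcal D(\Omega)$ contains the smooth p.s.h.\ functions and is stable under addition. This serves only to define the right-hand side of the Main Theorem.

\section{Background on density currents}\label{sec:prelim}

Let $T_1,\ldots,T_m$ be positive closed currents on $\Omega$. Put $\mathbf T=T_1\otimes\cdots\otimes T_m$ and let $(q,q)$ be its bidegree. The coordinates
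$$\tau_0(x^1,\ldots,x^m)=(x^1-x^m,\ldots,x^{m-1}-x^m,x^m)=:(y^1,\ldots,y^{m-1},x)=(y,x)$$
identify the diagonal $\Delta\subset\Omega^m$ with $\Omega$, and its normal bundle with $E=(\C^n)^{m-1}\times\Omega$. Set $\pi(y,x)=x$ and $A_\lambda(y,x)=(\lambda y,x)$ for $\lambda\in\C^*$.

An \textbf{admissible map} is a smooth diffeomorphism $\tau$ from an open set $U\subset\Omega^m$ onto a neighbourhood of $U\cap\Delta$ in $E$ which fixes $U\cap \Delta$ pointwise and induces the identity on its normal bundle. The map $\tau_0$ is an example.

\begin{definition}[\cite{DS,HKV}]
A positive closed current $R$ on $E$ is a \textbf{density current} of $T_1,\ldots,T_m$ if, for some sequence $\lambda_\ell\to\infty$ and some family of holomorphic admissible maps $\tau:U\to E$ whose domains cover $\Delta$, we have $(A_{\lambda_\ell})_*\tau_*\mathbf T\to R$ on each $\pi^{-1}(U\cap\Delta)$. If there is exactly one density current and it has the form $\pi^*S$, then $S$ is the \textbf{Dinh-Sibony product} $T_1\curlywedge\cdots\curlywedge T_m$.
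\end{definition}

We will work with the positive closed currents
$$R_\lambda:=(A_\lambda)_*(\tau_0)_*\mathbf T ,$$
which are defined near any given compact subset of $E$ once $|\lambda|$ is large. The next two lemmas are known, see \cite[Proposition 2.5]{KV} and \cite[Lemma 3.4]{DS}. We include their short proofs.

\begin{lemma}\label{lem:admissible}
If $R_\lambda\to R$ as $\lambda\to\infty$, then $(A_\lambda)_*\tau_*\mathbf T\to R$ on $\pi^{-1}(U\cap\Delta)$ for every admissible map $\tau:U\to E$. In particular, $R$ is the only density current.
\end{lemma}

\begin{proof}
Write $\tau\circ\tau_0^{-1}=(y+g_1,x+g_2)$, where $g_1$ and $g_2$ vanish along $\{y=0\}$ to order at least $2$ and $1$ respectively. Then $(A_\lambda)_*\tau_*\mathbf T=(\sigma_\lambda)_*R_\lambda$ with
$$\sigma_\lambda(y,x)=\big(y+\lambda g_1(y/\lambda,x),\ x+g_2(y/\lambda,x)\big).$$
By Taylor's formula, $\sigma_\lambda$ tends to the identity locally in the $\mathcal C^1$ topology, and likewise so does $\sigma_\lambda^{-1}$. Hence, for a test form $\Phi$, the forms $\sigma_\lambda^*\Phi$ are supported in a fixed compact set and tend to $\Phi$ uniformly. The $R_\lambda$ are positive and convergent, so their masses are locally bounded. Therefore $\langle R_\lambda,\sigma_\lambda^*\Phi\rangle\to\langle R,\Phi\rangle$.
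\end{proof}

Write a positive $(q,q)$-current on $E$ as $R=i^{q^2}\sum R_{IJ}\,\diff z_I\wedge\diff\bar z_J$, where $z=(y,x)$. The $R_{IJ}$ are measures, and there is a constant $C$, depending only on the dimension, such that
\begin{equation}\label{eq:coeff}
R_{II}\ge0\qquad\text{and}\qquad |R_{IJ}|\le C\sum_M R_{MM},
\end{equation}
see \cite[III.1.14]{Dem}. Let $v(I)$ be the number of $y$-coordinates in the multi-index $I$.

\begin{lemma}\label{lem:pullback}
Let $R$ be a positive closed current on $E$ with $R_{II}=0$ whenever $v(I)>0$. Then $R$ is the pullback by $\pi$ of a current on $\Omega$.
\end{lemma}

\begin{proof}
For $s>0$, inequality \eqref{eq:coeff} applied to $A_s^*R$ gives
$$s^{v(I)+v(J)}|R_{IJ}|\le C\sum_M s^{2v(M)}R_{MM}=C\sum_{v(M)=0}R_{MM}.$$
Letting $s\to\infty$, we see that $R$ involves only the differentials $\diff x$ and $\diff\bar x$. The equation $\diff R=0$ then shows that its coefficients do not depend on $y$.
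\end{proof}

\section{The Dinh-Sibony product and decreasing approximations}\label{sec:core}

The Main Theorem will be deduced from the following statement. It is slightly stronger than \cite[Theorem 3.1]{HKV}, where the hypothesis is imposed on every subfamily of $u_1,\ldots,u_{m-1}$.

\begin{theorem}\label{thm:general}
Let $m\ge2$, let $u_1,\ldots,u_{m-1}$ be p.s.h.\ on $\Omega$, and let $T$ be a positive closed $(p,p)$-current on $\Omega$, with $q:=m-1+p\le n$. Suppose that there is a current $S$ on $\Omega$ such that
\begin{equation}\label{eq:hyp}
\ddc u_1^\ell\wedge\cdots\wedge\ddc u_{m-1}^\ell\wedge T\longrightarrow S\quad\text{on }W
\end{equation}
whenever $W\subset\Omega$ is open and the $u_j^\ell$ are smooth p.s.h.\ functions on $W$ decreasing to $u_j$ as $\ell\to\infty$. Then $\ddc u_1\curlywedge\cdots\curlywedge\ddc u_{m-1}\curlywedge T$ exists and equals $S$.
\end{theorem}

We prove \eqref{eq:intro} in Lemma \ref{lem:hessian} and evaluate $R_\lambda$ on split test forms in Lemma \ref{lem:formula}. The theorem follows by combining the two.

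Let $\beta=\ddc\|\cdot\|^2$ on $\C^n$. Fix $r>0$ and $c>0$. For $w\in\C^n$ with $\|w\|<r$, put
$$\rho(w)=c\exp\Big(\frac{-1}{r^2-\|w\|^2}\Big),\qquad \chi(w)=\frac{2\rho(w)}{(r^2-\|w\|^2)^2},$$
and extend both functions by zero. They are smooth, radial and positive on $\{\|w\|<r\}$, and $\nabla\rho(w)=-\chi(w)\,w$. Define
$$\theta=\chi\,\beta^n,\qquad \eta=4n\,\rho\,\beta^{n-1},$$
and choose $c$ so that $\int\theta=1$. For $u$ p.s.h.\ on $\Omega$ and $\kappa\ge0$, set
$$\widehat u(x,t)=\int_{\C^n} u(x+e^tw)\,\theta(w),\qquad u^{t,\kappa}(x)=\widehat u\big(x,\,t+\kappa\|x\|^2\big).$$
The function $\widehat u$ is defined and smooth where $re^t<\dist(x,\partial\Omega)$. It decreases to $u(x)$ as $t\searrow-\infty$, see \cite[I.4.18]{Dem}. In particular $\partial_t\widehat u\ge0$.

\begin{lemma}\label{lem:hessian}
Let $W\Subset\Omega$ be open and $\kappa\ge0$. For $t$ sufficiently negative, the functions $u^{t,\kappa}$ are smooth and p.s.h.\ on $W$, they decrease to $u$ as $t\searrow-\infty$, and
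$$\ddc u^{t,\kappa}\ge\kappa\,\partial_t\widehat u(\cdot,t)\,\beta .$$
\end{lemma}

\begin{proof}
Only the inequality needs a proof, since it implies plurisubharmonicity. As $\theta$ is radial,
$$\widehat u(x,\Re\zeta)=\int u(x+e^\zeta w)\,\theta(w).$$
This is an average of p.s.h.\ functions of $(x,\zeta)$, so it is p.s.h. In particular, $\widehat u$ is convex in $t$.

Fix $a\in W$. We have $t+\kappa\|x\|^2=\Re h(x)+\kappa\|x-a\|^2$, where $h(x)=t+\kappa\big(2\sum_k x_k\bar a_k-\|a\|^2\big)$ is holomorphic. By Taylor's formula,
$$u^{t,\kappa}(x)=\widehat u\big(x,\Re h(x)\big)+\kappa\,\partial_t\widehat u\big(a,t+\kappa\|a\|^2\big)\,\|x-a\|^2+O(\|x-a\|^3).$$
The first term on the right is p.s.h., and $\partial_t\widehat u(a,t+\kappa\|a\|^2)\ge\partial_t\widehat u(a,t)$ by convexity. Taking $\ddc$ at $x=a$ gives the inequality.
\end{proof}

From now on, $\mathbf T=\ddc u_1\otimes\cdots\otimes\ddc u_{m-1}\otimes T$. For $K\subset\{1,\ldots,m-1\}$, put
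$$\Psi_K=\bigwedge_{j\in K}\eta(y^j)\wedge\bigwedge_{j\notin K}\theta(y^j).$$

\begin{lemma}\label{lem:formula}
Let $\phi(x)$ be a test form of bidegree $(n-q+|K|,n-q+|K|)$ on $\Omega$. For $|\lambda|$ large and $t=-\log|\lambda|$, we have
\begin{equation}\label{eq:formula}
\langle R_\lambda,\Psi_K\wedge\phi\rangle=\int_\Omega\ \prod_{j\in K}\partial_t\widehat u_j(\cdot,t)\ \bigwedge_{j\notin K}\ddc u_j^{t,0}\wedge T\wedge\phi .
\end{equation}
\end{lemma}

\begin{proof}
For fixed $\lambda$, both sides are continuous under $L^1_{\rm loc}$ convergence of the $u_j$. Indeed, the left side is a tensor product tested against a fixed form, and on the right side the $u_j$ are convolved with smooth kernels. So we may assume that the $u_j$ are smooth. Then
\begin{equation}\label{eq:Rlambda}
R_\lambda=\bigwedge_{j=1}^{m-1}\ddc\big[u_j(x+y^j/\lambda)\big]\wedge T(x).
\end{equation}
Since $\theta$ and $\eta$ are invariant under rotations, we may also assume that $1/\lambda=e^t$.

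The variable $y^j$ occurs only in the $j$-th factor of \eqref{eq:Rlambda}, and $R_\lambda\wedge\Psi_K\wedge\phi$ must have bidegree $(n,n)$ in $y^j$. If $j\notin K$, only the part $\ddc_x$ of this factor contributes, and integration in $y^j$ gives $\ddc u_j^{t,0}$. If $j\in K$, only the part $\ddc_{y^j}$ contributes. Put $g(w)=u_j(x+e^tw)$ and let $\nabla^2$ be the Laplacian, so that $4n\,\ddc g\wedge\beta^{n-1}=(\nabla^2g)\,\beta^n$. Integration in $y^j$ then gives
$$\int\ddc g\wedge\eta=\int\rho\,(\nabla^2g)\,\beta^n=-\int(\nabla\rho\cdot\nabla g)\,\beta^n=\int(w\cdot\nabla g)\,\theta=\partial_t\widehat u_j(x,t).$$
Formula \eqref{eq:formula} follows from Fubini's theorem.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:general}]
Keep $t=-\log|\lambda|$. Let $f\ge0$ be a test function on $\Omega$ and let $\kappa>0$. By Lemmas \ref{lem:formula} and \ref{lem:hessian} and the positivity of $T$, for $|\lambda|$ large,
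$$0\le\big\langle R_\lambda,\Psi_K\wedge f\beta^{n-q+|K|}\big\rangle\le\kappa^{-|K|}\int_\Omega\ \bigwedge_{j\in K}\ddc u_j^{t,\kappa}\wedge\bigwedge_{j\notin K}\ddc u_j^{t,0}\wedge T\wedge f\beta^{n-q}.$$
Hypothesis \eqref{eq:hyp} applies to the last integral along every sequence $t_\ell\searrow-\infty$. Hence
\begin{equation}\label{eq:key}
\limsup_{\lambda\to\infty}\big\langle R_\lambda,\Psi_K\wedge f\beta^{n-q+|K|}\big\rangle\le\kappa^{-|K|}\,\langle S,f\beta^{n-q}\rangle .
\end{equation}
This limit superior is therefore finite if $K=\varnothing$. It is zero if $K\ne\varnothing$, because $\kappa$ is arbitrary.

Let $\mu_{K,\lambda}$ be the sum of the coefficients $(R_\lambda)_{II}$ over those $I$ which contain exactly one coordinate of $y^j$ for $j\in K$ and none for $j\notin K$. Every nonzero diagonal coefficient occurs in one of these sums, since only the $j$-th factor of $R_\lambda$, of bidegree $(1,1)$, involves $\diff y^j$. Up to a positive constant, the pairing in \eqref{eq:key} equals
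$$\int f(x)\prod_{j\in K}\rho(y^j)\prod_{j\notin K}\chi(y^j)\ \diff\mu_{K,\lambda}.$$
As $f$ and $r$ are arbitrary, the mass of $\mu_{K,\lambda}$ on any compact subset of $E$ stays bounded as $\lambda\to\infty$, and it tends to zero if $K\neq\varnothing$.

By \eqref{eq:coeff}, every sequence $\lambda_\ell\to\infty$ thus has a subsequence along which $R_\lambda$ converges to a positive closed current $R$, and $R_{II}=0$ whenever $v(I)>0$. By Lemma \ref{lem:pullback}, $R=\pi^*S'$ for some $S'$. Now use \eqref{eq:formula} with $K=\varnothing$, together with $\int\theta=1$ and \eqref{eq:hyp}. For every test form $\phi$ we get
$$\langle S',\phi\rangle=\langle R,\Psi_\varnothing\wedge\phi\rangle=\lim_{t\to-\infty}\big\langle\ddc u_1^{t,0}\wedge\cdots\wedge\ddc u_{m-1}^{t,0}\wedge T,\phi\big\rangle=\langle S,\phi\rangle .$$
Hence $R_\lambda\to\pi^*S$ as $\lambda\to\infty$, and Lemma \ref{lem:admissible} completes the proof.
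\end{proof}

\begin{remark}\rm
Convolutions of constant radius would not suffice. On $\C^2$, take $u=\log|x_1|$ and $T=\ddc u$. Then $\ddc u^{t,0}\wedge T=0$ for all $t$, yet $R_\lambda=[x_1=y^1_1=0]$ is not a pullback. The variable radius detects this, since $\ddc u^{t,\kappa}\wedge T=\kappa\,\beta\wedge T$.
\end{remark}

\section{Products in the B\l ocki-Cegrell class}\label{sec:BC}

We now define the classical mixed product and check that it satisfies \eqref{eq:hyp}.

\begin{definition}
A p.s.h.\ function $u$ on $\Omega$ belongs to $\mathcal D(\Omega)$ if there is a measure on $\Omega$, denoted by $(\ddc u)^n$, such that $(\ddc u^\ell)^n\to(\ddc u)^n$ on $W$ whenever $W\subset\Omega$ is open and the $u^\ell$ are smooth p.s.h.\ functions on $W$ decreasing to $u$.
\end{definition}

We use two classical facts. First, $\mathcal D(\Omega)$ contains the smooth p.s.h.\ functions \cite{BT}. Second, $\mathcal D(\Omega)$ is stable under addition. Indeed, membership in $\mathcal D$ is local and is unaffected by adding constants. On a ball, the negative functions of $\mathcal D$ are those of Cegrell's class $\mathcal E$ \cite{Blo}, and $\mathcal E$ is a convex cone \cite{Ceg}.

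The next statement is \cite[Proposition 4.2]{HKV}, and for $m=n$ it goes back to \cite{Ceg}. We obtain it by polarization.

\begin{proposition}\label{prop:mixed}
Let $1\le m\le n$ and $u_1,\ldots,u_m\in\mathcal D(\Omega)$. There is a positive closed current $S$ on $\Omega$, denoted by $\ddc u_1\wedge\cdots\wedge\ddc u_m$, such that $\ddc u_1^\ell\wedge\cdots\wedge\ddc u_m^\ell\to S$ on $W$ whenever $W\subset\Omega$ is open and the $u_j^\ell$ are smooth p.s.h.\ functions on $W$ decreasing to $u_j$. If $m=n$ and all the $u_j$ equal $u$, then $S=(\ddc u)^n$.
\end{proposition}

\begin{proof}
For $m<j\le n$, take $u_j^\ell=u_j=|L_j|^2$, where $L_j$ is a complex linear form. Put $\alpha=\ddc u_{m+1}\wedge\cdots\wedge\ddc u_n$, with $\alpha=1$ if $m=n$. Forms of bidegree $(1,1)$ commute, so
$$n!\ \ddc u_1^\ell\wedge\cdots\wedge\ddc u_m^\ell\wedge\alpha=\sum_{J\subset\{1,\ldots,n\}}(-1)^{n-|J|}\Big(\ddc\sum_{j\in J}u_j^\ell\Big)^n .$$
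Each $\sum_{j\in J}u_j^\ell$ decreases to $\sum_{j\in J}u_j\in\mathcal D(\Omega)$. So the right side converges on $W$ to a measure which is defined on all of $\Omega$ and does not depend on $W$ or on the sequences. The forms $\alpha$ span the $(n-m,n-m)$-forms with constant coefficients \cite[III.1.4]{Dem}. Hence every coefficient of $\ddc u_1^\ell\wedge\cdots\wedge\ddc u_m^\ell$ converges in the same sense, and this defines $S$. Approximating sequences exist locally, so $S$ is positive and closed. For the last assertion, use the same sequence in every factor.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
If $m=1$, then $E=\Omega$ and there is nothing to prove. Let $m\ge2$, put $T=\ddc u_m$, and let $S$ be given by Proposition \ref{prop:mixed}. By Theorem \ref{thm:general}, it suffices to verify \eqref{eq:hyp}. We do so by a diagonal argument, as in \cite{HKV}.

Let $W$ and $u_1^\ell,\ldots,u_{m-1}^\ell$ be as in \eqref{eq:hyp}, and put $\gamma_\ell=\ddc u_1^\ell\wedge\cdots\wedge\ddc u_{m-1}^\ell$. Let $\phi$ be a test form on $W$. Near its support, take smooth p.s.h.\ functions $u_m^s$ decreasing to $u_m$. Since $\gamma_\ell$ is smooth and $\ddc u_m^s\to T$, we can choose $s_1<s_2<\cdots$ such that
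$$\big|\langle\gamma_\ell\wedge(T-\ddc u_m^{s_\ell}),\phi\rangle\big|\le1/\ell .$$
By Proposition \ref{prop:mixed}, $\langle\gamma_\ell\wedge\ddc u_m^{s_\ell},\phi\rangle\to\langle S,\phi\rangle$. Therefore $\langle\gamma_\ell\wedge T,\phi\rangle\to\langle S,\phi\rangle$, which is \eqref{eq:hyp}.
\end{proof}

\end{document}
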